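\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ne}{\mathrm{N}}
\newcommand{\Mo}{\mathrm{M}}
\newcommand{\Lo}{\mathrm{L}}
\newcommand{\Mon}{\mathbf{Mon}}
\newcommand{\sSet}{\mathbf{sSet}}
\newcommand{\dtens}{\otimes^{\mathbb{L}}}
\newcommand{\act}{/\!/}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Tor}{Tor}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{Semidirect products and the homotopy theory of monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chuang, Holstein and Lazarev that discrete monoids, taken up to quasi-isomorphism of the derived localizations of their monoid rings, model pointed connected spaces. A homotopy inverse to the nerve is written down as the semidirect product of a free monoid with the monoid of order-preserving self-maps of the natural numbers. This also reproves the realization theorem of McDuff and Fiedorowicz.
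\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In this paper we compare discrete monoids with reduced simplicial sets by means of two explicit constructions, one combinatorial and one algebraic.

For a monoid $B$ let $\Lo_B\Z[B]$ be the derived localization of its monoid ring at all elements of $B$, in the sense of \cite{BCL}. Let $W$ be the class of homomorphisms that induce quasi-isomorphisms of these dg algebras. Chuang, Holstein and Lazarev \cite[Theorem 5.2]{CHL} showed that the nerve $\Ne$ is an equivalence of relative categories from monoids, with the class $W$, to reduced simplicial sets, with weak homotopy equivalences. We recover this in Theorem \ref{thm-main} from the following statements.
\begin{enumerate}
\item Let $E$ be the monoid of order-preserving self-maps of the natural numbers. To a reduced simplicial set $K$ one can attach functorially a free monoid $F(K)$ with an action of $E$, such that the nerve of $\Mo(K)=E\ltimes F(K)$ is naturally weakly equivalent to $K$. For a monoid $B$ there is a natural homomorphism $\Mo\Ne(B)\to B$ inducing a weak equivalence of nerves. See Theorem \ref{thm-inverse}.
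\item A homomorphism lies in $W$ exactly when its nerve is a weak equivalence. See Proposition \ref{prop-detect}.
\end{enumerate}

McDuff \cite{McDuff} proved that every connected homotopy type is the classifying space of a monoid; see also Hurwitz \cite{Hurwitz}. A functorial version is due to Fiedorowicz \cite[Theorem 3.5]{Fied}. The proof in \cite{CHL} takes that version as an input, and reaches (2) through Koszul duality over $\Z$, the Joyal model structure, the group completion of Dwyer and Kan \cite{DK}, and its comparison with derived localization \cite[Theorem 10.1]{BCL}. We use none of these results. Our tools are Whitehead's theorem, Thomason's description of homotopy colimits of categories and elementary homological algebra. Moreover, \cite{CHL} compares $\Mo\Ne(B)$ with $B$ on the level of nerves. A homotopy equivalence of relative categories calls for a natural zig-zag of homomorphisms, and in (1) a single homomorphism does the job.

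To our knowledge the functor in (1) is new, but its ingredients have precedents. It is a variant, with infinite strings, of the simplicial replacement of Bousfield and Kan \cite{BoK}, and resolutions by free monoids are central to \cite{DK}. The closest recent works also let one endomorphism monoid stand in for a category of shapes. Carcac\'ia-Campos \cite{Carcacia} shows that the self-maps of an infinite set form a test category. Ben-Bassat \cite{BenBassat} uses the order-preserving self-maps of a finite ordinal to realize finite simply connected complexes by finite monoids.

For (2) we adjoin left and right homotopy inverses separately. This is the idea of bi-invertibility \cite[Section 4.3]{HoTT}, and one-sided derived localizations are studied in \cite{CL}. Lemma \ref{lem-epi} is a special case of the main theorem of \cite{BCL}; for our model it is a short computation. The analogue of (2) for the cobar construction, phrased in terms of the homology of universal covers, is found in \cite{RWZ,RR}.

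\subsection{Notation}
We write $\Mon$ for the category of monoids and $\sSet^0$ for that of simplicial sets with one vertex. Weak equivalences of simplicial sets are weak homotopy equivalences, and $W_Q$ is the class of these in $\sSet^0$. A category is called contractible if its nerve is weakly contractible.

A monoid is a category with one object in which $bb'$ means $b$ followed by $b'$. The left adjoint of $\Ne\colon\Mon\to\sSet^0$ is denoted by $\tau$. If a monoid $E$ acts on the right of a set $S$, then $S\act E$ is the category with object set $S$ and an arrow $f\colon s\to sf$ for each $s\in S$ and $f\in E$.

Our dg algebras are unital, homologically $\Z$-graded and defined over $\Z$. Unadorned tensor products are over $\Z$.

\section{Background}

\subsection{Relative categories}\label{sect-rel}
A relative category is a category with a subcategory of weak equivalences containing all objects. A functor $\Phi$ preserving weak equivalences is a \emph{homotopy equivalence} if there is another such functor $\Psi$ for which $\Phi\Psi$ and $\Psi\Phi$ are joined to the identities by finite zig-zags of natural weak equivalences. A homotopy equivalence is a weak equivalence of relative categories \cite[Proposition 7.5(iii)]{BK1}, that is, it induces an equivalence of simplicial localizations \cite{BK2}.

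\subsection{Nerves of monoids}\label{sect-nerve}
By Whitehead's theorem, a map of reduced simplicial sets is a weak equivalence if and only if it induces isomorphisms on fundamental groups and on the integral homology of universal covers.

The fundamental group of $\Ne(B)$ is the universal group $G$ of $B$. The universal cover is $\Ne(G\act B)$, whose chain complex is the bar complex computing $\Tor^{\Z[B]}(\Z[G],\Z)$.

If $B$ is the free monoid on a set $S$, then the inclusion $\bigvee_S S^1\to\Ne(B)$ of the generating edges is a weak equivalence. We recall the reason. Both fundamental groups are the free group $G$ on $S$. The augmentation ideal of $\Z[B]$ is a free left module on the elements $s-1$, so the $\Tor$ groups above are computed by $\bigoplus_S\Z[G]\to\Z[G]$. This is the chain complex of the Cayley tree of $G$. Hence both universal covers are acyclic, and Whitehead's theorem applies.

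\subsection{Homotopy orbits}\label{sect-orbits}
Let a monoid $E$ act on the right of a simplicial set $Y$. The homotopy orbits $Y_{hE}$ are the diagonal of the bisimplicial set $[q]\mapsto\Ne(Y_q\act E)$. Thus a $p$-simplex of $Y_{hE}$ is a tuple $(y;f_1,\dots,f_p)\in Y_p\times E^p$, and the functor $(-)_{hE}$ preserves pushouts and monomorphisms.

A map of bisimplicial sets that is a weak equivalence on all rows, or on all columns, is a weak equivalence on diagonals \cite[Chapter IV]{GJ}. This has two consequences. First, $(-)_{hE}$ preserves equivariant maps that are weak equivalences. Second, an $E$-invariant map $\pi\colon Y\to K$ induces a weak equivalence $Y_{hE}\to K$, $(y;f_1,\dots,f_p)\mapsto\pi(y)$, provided that $\pi^{-1}(x)\act E$ is contractible for every simplex $x$ of $K$.

Now let $E$ act on the right of a monoid $F$ by endomorphisms $w\mapsto w^f$. The semidirect product $E\ltimes F$ is the set $E\times F$ with the multiplication
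\[
(f,w)(g,w')=(fg,\,w^g w').
\]
It is the Grothendieck construction of the action. Thomason's theorem \cite[Theorem 1.2]{Thomason} identifies the homotopy colimit of the nerves of a diagram of small categories with the nerve of its Grothendieck construction. In our case it says that the natural map $\theta\colon\Ne(F)_{hE}\to\Ne(E\ltimes F)$ given by
\[
\theta(w_1,\dots,w_p;f_1,\dots,f_p)=\bigl((f_1,w_1^{f_1}),(f_2,w_2^{f_1f_2}),\dots,(f_p,w_p^{f_1\cdots f_p})\bigr)
\]
is a weak equivalence.

\subsection{Derived localization}\label{sect-loc}
We use the model structure on dg algebras whose weak equivalences are the quasi-isomorphisms and whose fibrations are the surjections. Let $B$ be a monoid and $A=\Z[B]$. A dg algebra under $A$ is \emph{$B$-inverting} if every element of $B$ becomes invertible in its homology.

The derived localization $\Lo_BA$ is defined to be the initial $B$-inverting object of the derived undercategory of $A$ \cite[Definition 3.3]{BCL}. Since $A$ is flat over $\Z$, that category is simply the homotopy category of dg algebras under $A$ \cite[Section 2.1]{BCL}. A homomorphism $\phi\colon B\to B'$ makes $\Lo_{B'}\Z[B']$ a $B$-inverting algebra under $A$, so it induces a unique map $\Lo_B\Z[B]\to\Lo_{B'}\Z[B']$ in this homotopy category. By definition, $\phi\in W$ if that map is represented by a quasi-isomorphism.

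\section{The semidirect product construction}

Let $\omega$ be the ordered set $\{0<1<2<\cdots\}$. From now on $E$ is the monoid of order-preserving maps $\omega\to\omega$, with $fg=f\circ g$. For a small category $\mathcal D$ it acts on the right of the set $\Fun(\omega,\mathcal D)$ of functors by precomposition. The following is a form of the usual argument with an extra degeneracy.

\begin{lemma}\label{lem-contract}
If $\mathcal D$ has an initial object $o$, then $\Fun(\omega,\mathcal D)\act E$ is contractible. In particular, taking $\mathcal D$ to be a point, $\Ne(E)$ is weakly contractible.
\end{lemma}

\begin{proof}
For $\sigma=(\sigma_0\to\sigma_1\to\cdots)$ put $\sigma^+=(o\to\sigma_0\to\sigma_1\to\cdots)$. For $f\in E$ define $f^+\in E$ by $f^+(0)=0$ and $f^+(i+1)=f(i)+1$. Then $\sigma^+f^+=(\sigma f)^+$, $(fg)^+=f^+g^+$ and $1^+=1$, so $(-)^+$ is an endofunctor of $\Fun(\omega,\mathcal D)\act E$.

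Let $t(i)=i+1$ and $c(i)=0$, and let $\underline o$ be the constant sequence at $o$. We have arrows
\[
\sigma\xleftarrow{\ t\ }\sigma^+\xrightarrow{\ c\ }\underline o,
\]
which are natural in $\sigma$ because $f^+t=tf$ and $f^+c=c$. So the identity functor is joined to a constant functor by natural transformations.
\end{proof}

Let $K$ be a reduced simplicial set and $\Delta/K$ its category of simplices. A \emph{string} in $K$ is a functor $\sigma\colon\omega\to\Delta/K$, that is, a sequence
\[
\Delta^{k_0(\sigma)}\to\Delta^{k_1(\sigma)}\to\Delta^{k_2(\sigma)}\to\cdots
\]
of maps over $K$. Take the first simplex of every string:
\[
Y=\coprod_{\sigma}\Delta^{k_0(\sigma)},\qquad \pi\colon Y\to K.
\]
An element $f\in E$ acts on $Y$ by sending the summand of $\sigma$ to the summand of $\sigma f$ along the map $\Delta^{k_0(\sigma)}\to\Delta^{k_{f(0)}(\sigma)}$ of the string. This is a right action, and $\pi$ is invariant.

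Let $Z(K)=Y/Y_0$ be obtained by collapsing the set of vertices to a point. It inherits the action. Since $K$ is reduced, it also inherits an invariant map to $K$, again called $\pi$. We define
\[
F(K)=\tau Z(K),\qquad \Mo(K)=E\ltimes F(K),\qquad X(K)=Z(K)_{hE}.
\]
All of these are functorial in $K$, and $X(K)$ is reduced.

\begin{lemma}\label{lem-resolve}
The map $\alpha\colon X(K)\to K$ induced by $\pi$ is a weak equivalence.
\end{lemma}

\begin{proof}
A simplex of $Y$ over $x\in K_q$ is a string $\sigma$ together with a map $x\to\sigma_0$ in $\Delta/K$. This is the same as a functor from $\omega$ to the undercategory $x\downarrow(\Delta/K)$, and $E$ acts by precomposition. The undercategory has an initial object. By Lemma \ref{lem-contract} and Section \ref{sect-orbits}, the map $Y_{hE}\to K$ is therefore a weak equivalence.

The case $q=0$ of this argument shows that $(Y_0)_{hE}$ is weakly contractible, as $K$ has only one vertex. So $(Y_0)_{hE}\to\Ne(E)$ is a weak equivalence. The map $Y_{hE}\to X(K)$ is its pushout along the monomorphism $(Y_0)_{hE}\to Y_{hE}$, and hence is a weak equivalence too. We conclude by the 2-out-of-3 property.
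\end{proof}

\begin{lemma}\label{lem-free}
The monoid $F(K)$ is free, and the unit $Z(K)\to\Ne F(K)$ is an equivariant weak equivalence.
\end{lemma}

\begin{proof}
The simplicial set $Z(K)$ is a wedge of simplices $\Delta^k$ with their vertices identified. A map from $\Delta^k$ to the nerve of a monoid is an arbitrary choice of labels for the edges $(j-1,j)$, $1\le j\le k$, of its spine. Thus $F(K)$ is free on the set $S$ of all spine edges.

The inclusion $\bigvee_SS^1\to Z(K)$ is a pushout of the coproduct of the spine inclusions, so it is a weak equivalence. Its composite with the unit is a weak equivalence by Section \ref{sect-nerve}. Hence so is the unit, which is equivariant by naturality.
\end{proof}

\begin{theorem}\label{thm-inverse}
For $K\in\sSet^0$ there are natural weak equivalences of reduced simplicial sets
\[
K\xleftarrow{\ \alpha\ }X(K)\xrightarrow{\ \beta\ }\Ne\Mo(K).
\]
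For $B\in\Mon$ there is a natural homomorphism $\epsilon\colon\Mo\Ne(B)\to B$ whose nerve is a weak equivalence.
\end{theorem}

\begin{proof}
Lemma \ref{lem-resolve} provides $\alpha$. Let $\beta$ be the composite
\[
Z(K)_{hE}\longrightarrow\bigl(\Ne F(K)\bigr)_{hE}\xrightarrow{\ \theta\ }\Ne\bigl(E\ltimes F(K)\bigr).
\]
It is a weak equivalence by Lemma \ref{lem-free} and Section \ref{sect-orbits}.

Now take $K=\Ne(B)$. The invariant map $\pi\colon Z(K)\to\Ne(B)$ is adjoint to a homomorphism $\bar\pi\colon F(K)\to B$ with $\bar\pi(w^f)=\bar\pi(w)$. Hence $\epsilon(f,w)=\bar\pi(w)$ is a homomorphism, natural in $B$. If $z\in Z(K)_p$ has image $(w_1,\dots,w_p)$ in $\Ne F(K)$, then the formula for $\theta$ gives
\[
\Ne(\epsilon)\beta(z;f_1,\dots,f_p)=(\bar\pi w_1,\dots,\bar\pi w_p)=\pi(z).
\]
So $\Ne(\epsilon)\beta=\alpha$, and $\Ne(\epsilon)$ is a weak equivalence.
\end{proof}

\section{Adjoining left and right inverses}

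Let $B$ be a monoid with universal group $G$, and put $A=\Z[B]$ and $R=\Z[G]$. Let $L=L(B)$ be the dg algebra obtained from $A$ by freely adjoining, for each $b\in B$, cycles $l_b,r_b$ of degree $0$ and elements $u_b,v_b$ of degree $1$ with
\[
du_b=l_b\,b-1,\qquad dv_b=b\,r_b-1.
\]
It is functorial in $B$, non-negatively graded and cofibrant under $A$. The ring $H_0(L)$ is obtained from $A$ by giving each $b$ a left and a right inverse. Thus $H_0(L)=R$ and $L$ is $B$-inverting. We regard $R$ as an $L$-bimodule through the projection $L\to R$.

\begin{lemma}\label{lem-model}
The dg algebra $L$ is the derived localization $\Lo_BA$.
\end{lemma}

\begin{proof}
Let $P\to Q$ be a surjection of $B$-inverting dg algebras under $A$. We claim that every map $L\to Q$ under $A$ lifts to $P$.

Fix $b\in B$. Let $C(P)$ be the cone of right multiplication by $b$ on $P$, so that $C(P)_n=P_{n-1}\oplus P_n$ with differential $D(x,y)=(-dx,\,dy-xb)$. The possible images of $(l_b,u_b)$ in $P$ are the solutions $\xi\in C(P)_1$ of $D\xi=(0,-1)$, and similarly for $Q$. The map $C(P)\to C(Q)$ is a surjection of acyclic complexes, so its kernel is acyclic. Lift the given solution in $C(Q)$ to any $\xi\in C(P)_1$. Then $D\xi-(0,-1)$ is a cycle in the kernel, so it equals $D\eta$ for some $\eta$ in the kernel, and $\xi-\eta$ is a lift that solves the equation. The pair $(r_b,v_b)$ is treated in the same way, using left multiplication. This proves the claim.

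Let $Q$ be any $B$-inverting dg algebra under $A$. The claim for $Q\to0$ gives a map $L\to Q$. The claim for a path object $Q^I\to Q\times Q$ shows that any two such maps are homotopic. As $L$ is cofibrant and $Q$ is fibrant, there is exactly one map $L\to Q$ in the homotopy category.
\end{proof}

\begin{lemma}\label{lem-epi}
The multiplication $L\dtens_AR\to R$ is a quasi-isomorphism. Consequently, so is the natural map $R\dtens_AR\to R\dtens_LR$.
\end{lemma}

\begin{proof}
Let $V$ be the free graded abelian group on all the $l_b,r_b,u_b,v_b$. Then $L=\bigoplus_{k\ge0}(A\otimes V)^{\otimes k}\otimes A$ is a non-negatively graded complex of free right $A$-modules. So $L\dtens_AR$ is computed by
\[
L\otimes_AR=\bigoplus_{k\ge0}(A\otimes V)^{\otimes k}\otimes R.
\]
The summands with $k\ge1$ make up $L\otimes V\otimes R$. Consider the map of graded groups
\[
L\otimes V\otimes R\to L\otimes_AR,\qquad a\otimes x\otimes y\mapsto[a|x|y]:=ax\otimes y-a\otimes xy.
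\]
It is the inclusion of these summands plus a term that lowers $k$. Hence it is injective, and its image is a complement to the summand $R$ with $k=0$. The multiplication kills this image and is the identity on $R$, so the image is its kernel.

We have $d[a|x|y]=[da|x|y]$ for $x=l_b$ or $r_b$. Since $u_b,v_b$ act on $R$ as zero and $l_b,r_b$ act as $b^{-1}$, we also have
\begin{align*}
d[a|u_b|y]&=[da|u_b|y]+(-1)^{|a|}[a|l_b|by],\\
d[a|v_b|y]&=[da|v_b|y]+(-1)^{|a|}[ab|r_b|y].
\end{align*}
So the kernel is the direct sum, over $b\in B$, of the cones of the two self-maps $a\otimes y\mapsto a\otimes by$ and $a\otimes y\mapsto ab\otimes y$ of $L\otimes R$. Both maps are quasi-isomorphisms, because $b$ is invertible in $H_0(L)=R$ and $R$ is free over $\Z$. Thus the kernel is acyclic.

The multiplication is a map of left $L$-modules, and applying $R\dtens_L-$ to it gives the second statement.
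\end{proof}

We also need the standard derived form of Nakayama's lemma.

\begin{lemma}\label{lem-nakayama}
A map between left dg $L$-modules with bounded below homology is a quasi-isomorphism if and only if it becomes one after applying $R\dtens_L-$. The same holds for right modules and $-\dtens_LR$.
\end{lemma}

\begin{proof}
Only the ``if'' part needs an argument. Suppose that the cone of the map is not acyclic, and let $n$ be the lowest degree in which it has homology. As $L$ is non-negatively graded, the cone has a semifree resolution $P$ with generators in degrees $\ge n$. The kernel $J$ of $L\to R$ has homology only in positive degrees, so $J\otimes_LP$ has homology only in degrees $>n$. The exact sequence $0\to J\otimes_LP\to P\to R\otimes_LP\to0$ now gives $H_n(R\otimes_LP)\cong H_n(P)\ne0$.
\end{proof}

\section{The equivalence of relative categories}

It remains to identify the class $W$ and to put the two constructions together.

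\begin{proposition}\label{prop-detect}
A homomorphism $\phi\colon B\to B'$ lies in $W$ if and only if $\Ne(\phi)$ is a weak equivalence.
\end{proposition}

\begin{proof}
Write $A',G',L'$ for the objects attached to $B'$. By Lemma \ref{lem-model}, $\phi\in W$ means that $L(\phi)\colon L\to L'$ is a quasi-isomorphism. Since $H_0(L)=\Z[G]$ and $\pi_1\Ne(B)=G$, each of the two conditions forces $G\to G'$ to be an isomorphism. We may therefore assume this and identify $G'$ with $G$. Consider the maps
\begin{enumerate}
\item[(a)] $L\to L'$,
\item[(b)] $L'\dtens_LR\to R$,
\item[(c)] $R\dtens_LR\to R\dtens_{L'}R$,
\item[(d)] $R\dtens_AR\to R\dtens_{A'}R$.
\end{enumerate}
If one of them is a quasi-isomorphism, then all are. Indeed, applying $-\dtens_LR$ to (a) gives a section of (b), and applying $R\dtens_{L'}-$ to (b) gives (c). So Lemma \ref{lem-nakayama}, used for $L$ and then for $L'$, settles the first three. Lemma \ref{lem-epi} identifies (c) with (d).

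The complex $R\dtens_AR$ is computed by the chains on the two-sided bar construction, the simplicial set with $p$-simplices $G\times B^p\times G$. The assignment
\[
(g,b_1,\dots,b_p,h)\mapsto\bigl((g,b_1,\dots,b_p),\ gb_1\cdots b_ph\bigr)
\]
is a natural isomorphism from it to $\Ne(G\act B)\times G$, where the last factor is discrete. Thus (d) is a direct sum of copies of the map induced by $\Ne(\phi)$ on the chains of the universal covers. By Whitehead's theorem it is a quasi-isomorphism if and only if $\Ne(\phi)$ is a weak equivalence.
\end{proof}

\begin{theorem}\label{thm-main}
The nerve $\Ne\colon(\Mon,W)\to(\sSet^0,W_Q)$ is a homotopy equivalence of relative categories, with homotopy inverse $\Mo$. In particular, it induces an equivalence of the associated $\infty$-categories.
\end{theorem}

\begin{proof}
By Proposition \ref{prop-detect}, $\Ne$ preserves and reflects weak equivalences. Theorem \ref{thm-inverse} gives natural weak equivalences $\mathrm{id}\leftarrow X\to\Ne\Mo$. It follows that $\Ne\Mo$, and hence $\Mo$, preserves weak equivalences. The same theorem gives a natural transformation $\epsilon\colon\Mo\Ne\to\mathrm{id}$, whose components lie in $W$ because their nerves are weak equivalences. So $\Ne$ is a homotopy equivalence, and the last assertion follows from Section \ref{sect-rel}.
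\end{proof}

\end{document}
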